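\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\half}{\tfrac12}

\begin{document}

\begin{center}
\Large The integrability problem for gravitational fields\\
with two commuting Killing vectors
\\[2ex]
\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which two-dimensional gravity-coupled sigma models have a Lax pair.
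The target manifold and the potential are arbitrary. The Lax pair may take values in any
finite-dimensional Lie algebra and depend on derivatives of any order; we only require that it
cannot be reduced to a solvable algebra.
For a Riemannian target, such a pair exists if and only if the potential vanishes and the target
has a non-flat locally symmetric factor. This is the converse of the integrability theorem of
Belinskii--Zakharov and Breitenlohner--Maison.
In any signature, their linear system is, up to gauge, the only irreducible one with values in a
simple Lie algebra.
In particular, the vacuum Einstein equations for orthogonally intransitive metrics have no Lax
pair, and the Ernst equations of Einstein--Maxwell--dilaton theory have one only for the couplings
$\alpha^2=0$ and $\alpha^2=3$.

\vspace{0.5cm}
\noindent
\footnotesize {\bf Keywords:} zero-curvature representation, Ernst equation, symmetric space,
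orthogonal transitivity \\
{\bf MSC:} 83C20, 37K10, 53C35, 35Q76.
\end{abstract}

\section{Introduction}

A large part of the known exact solutions of general relativity comes from one integrable system.
For orthogonally transitive metrics with two commuting Killing vectors, the vacuum equations are the
compatibility conditions of the linear system of Belinskii and Zakharov~\cite{BZ} and
Maison~\cite{Ma}. Many other theories of gravity reduce in the same way to a two-dimensional sigma
model coupled to the area $r$ of the Killing leaves. Breitenlohner and Maison~\cite{BM} showed that
the linear system persists whenever the target of the sigma model is a symmetric space; such
theories are listed in~\cite{BMG}.

The construction has two hypotheses, and each fails in cases of interest. The first is that the
reduced theory has no potential, so that $r$ is harmonic. A potential appears already in vacuum when
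the metric is \emph{orthogonally intransitive}, that is, when the distribution orthogonal to the
Killing leaves is not integrable. These equations were studied by Gaffet~\cite{Ga} and by Catalano
Ferraioli and Marvan~\cite{CM}, who point out how few solutions are known. Alekseev~\cite[\S1.3]{Al}
observes that the known integrable structure is destroyed, and leaves open whether the equations are
integrable in some other form. The second hypothesis is the symmetry of the target. It fails for
Einstein--Maxwell--dilaton theory unless $\alpha^2=0$ or $3$, and for this reason the other
couplings are believed to be non-integrable~\cite{GGK}.

The failure of one linear system does not exclude the existence of another. To our knowledge, the
available converse results all prescribe the form of the Lax pair. Eichenherr and Forger~\cite{EF}
characterised symmetric spaces among homogeneous ones by the standard dual symmetry of the sigma
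model without gravity. Hoare, Levine and Tseytlin~\cite{HLT} started from known integrable models
and determined which coordinate-dependent couplings are compatible with a natural ansatz; for a
symmetric target this gives the harmonicity of $r$. Mohammedi~\cite{Mo} derived the equations for a
Lax pair linear in the first derivatives. In the presence of a potential, linear systems have been
found for special subclasses of solutions~\cite{CMN}.

In this paper we prove, without an ansatz, that both hypotheses are necessary. We consider
zero-curvature representations with values in any finite-dimensional Lie algebra, which may depend
arbitrarily on the coordinates, the fields and finitely many derivatives. No spectral parameter is
assumed, and the target need not have any isometry. Representations with values in a solvable algebra
are set aside, since they are integrated by quadratures and every conservation law provides one. We
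show that \emph{for a Riemannian target, a non-solvable representation exists if and only if the
potential vanishes and the target has a non-flat locally symmetric factor} (Theorem~\ref{thm:iff}).
Moreover, \emph{every irreducible representation with values in a simple Lie algebra is gauge
equivalent to the classical one} (Theorem~\ref{thm:main}). The general setting comes from the work of
Wahlquist and Estabrook~\cite{WE}, Marvan~\cite{Mar} and Igonin~\cite{Ig}.

Sections~\ref{sec:eq} and~\ref{sec:zcr} introduce the field equations and their zero-curvature
representations. In Section~\ref{sec:char} we show that an irreducible representation admits no
tensor which is covariantly constant along a family of characteristics. This is used in
Section~\ref{sec:order} to reduce the representation to the first order. Section~\ref{sec:struct}
collects the resulting structure equations. We solve them in Section~\ref{sec:V0} when the potential
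vanishes, and show in Section~\ref{sec:V} that otherwise they have no irreducible solution.
Section~\ref{sec:main} contains the main theorems and three examples.

\section{The reduced field equations}\label{sec:eq}

Let $(N,G)$ be a pseudo-Riemannian manifold of positive dimension, with Levi-Civita connection
$\nabla$ and curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We write $|X|^2=G(X,X)$. Let
$V(r,\varphi)$ be a function, called the \emph{potential}. The unknowns are functions
$r,\lambda$ and a map $\varphi$ into $N$, all depending on null coordinates $x,y$ on the orbit
space. The field equations are
\begin{equation}\label{eq:field}
\begin{gathered}
r_{xy}=e^\lambda V,\qquad \lambda_{xy}+G(\varphi_x,\varphi_y)=e^\lambda V_r,\\
\nabla_y\varphi_x+\frac{r_x\varphi_y+r_y\varphi_x}{2r}=-\frac{e^\lambda}{2r}\grad V,
\end{gathered}
\end{equation}
together with the constraints
\begin{equation}\label{eq:constr}
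r_{xx}-\lambda_xr_x+r|\varphi_x|^2=0,\qquad r_{yy}-\lambda_yr_y+r|\varphi_y|^2=0 .
\end{equation}
The system is compatible, because by \eqref{eq:field} the two expressions in \eqref{eq:constr} are
independent of $y$ and of $x$, respectively. We work where $r\,r_xr_y\ne0$, which corresponds to the
condition $C_\rho\ne0$ of~\cite{CM}.

When $V\not\equiv0$, we denote the system \eqref{eq:field}--\eqref{eq:constr} by $\E$. When
$V\equiv0$, we pass as usual to Weyl coordinates, and $\E$ denotes the generalised Ernst system
\begin{equation}\label{eq:ernst}
r=x+y,\qquad \nabla_y\varphi_x+\frac{\varphi_x+\varphi_y}{2r}=0,\qquad
\lambda_x=r|\varphi_x|^2,\quad \lambda_y=r|\varphi_y|^2 .
\end{equation}

All considerations are local and analytic. Real-analytic objects are replaced by their
complexifications, so the stationary case, where $x,y$ are complex, is included. We pass to smaller
open sets without comment, in particular to make ranks constant.

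A \emph{function on} $\E$ is a function of finitely many of the internal coordinates
$z,p_k,q_k$, $k\ge1$, of the infinitely prolonged system. With $D_x,D_y$ denoting the total
derivatives, these are
\[
\begin{array}{llll}
z=(x,y,\lambda,\varphi), & p_k=D_x^k\varphi, & q_k=D_y^k\varphi & \text{if } V\equiv0,\\[3pt]
z=(x,y,r,r_x,r_y,\lambda,\varphi), & p_k=D_x^k(\lambda,\varphi), & q_k=D_y^k(\lambda,\varphi)
& \text{if } V\not\equiv0 .
\end{array}
\]
The derivative $D_xz$ depends only on $z,p_1$. Moreover,
\begin{equation}\label{eq:M}
D_yp_k=Mp_k+(\text{a function of } z,q_1,p_1,\dots,p_{k-1}),
\end{equation}
where the matrix $M=M(z,q_1)$ is the same for all $k\ge1$. Every statement below has a mirror
image, obtained by interchanging $x$ and $y$.

\section{Zero-curvature representations}\label{sec:zcr}

Let $\g$ be a finite-dimensional complex Lie algebra. A \emph{zero-curvature representation} (ZCR)
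is a pair of $\g$-valued functions $A,B$ on an open subset of $\E$ such that
\begin{equation}\label{eq:zcr}
D_yA-D_xB+[B,A]=0 .
\end{equation}
The operators $\hat D_x=D_x+\ad A$ and $\hat D_y=D_y+\ad B$ then commute. A function $g$ on $\E$
with values in a Lie group of $\g$ acts by the gauge transformation $A\mapsto g^{-1}Ag+g^{-1}D_xg$,
$B\mapsto g^{-1}Bg+g^{-1}D_yg$.

A ZCR \emph{reduces} to a subalgebra if, on some open set, it is gauge equivalent to a ZCR with
values in that subalgebra. It is \emph{solvable} if it reduces to a solvable subalgebra, and
\emph{irreducible} if it reduces to no proper subalgebra. By a \emph{Lax pair} we mean an
irreducible ZCR with values in a simple Lie algebra.

\begin{lem}\label{lem:simple}
The system $\E$ has a non-solvable ZCR if and only if it has a Lax pair.
\end{lem}

\begin{proof}
Reduce a non-solvable ZCR to a subalgebra of minimal dimension. This subalgebra is not solvable,
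so it has a simple quotient. The projected ZCR is irreducible by minimality, since gauge
transformations lift locally from the quotient. The converse is obvious.
\end{proof}

We recall the classical linear system in a form suited to our purpose. For a $\g$-valued $1$-form
$\omega$ on $N$, write $D^\omega=\nabla+\ad\omega$ and
$F^\omega(X,Y)=d\omega(X,Y)+[\omega X,\omega Y]$.

\begin{prop}[cf.~\cite{BZ,Ma,BM}]\label{prop:BZM}
Let $V\equiv0$, and let $\omega,\pi$ be $\g$-valued $1$-forms on $N$ such that
\begin{equation}\label{eq:sym}
D^\omega\pi=0,\qquad F^\omega(X,Y)+[\pi X,\pi Y]=0 .
\end{equation}
Then, for every constant $w$,
\begin{equation}\label{eq:BZM}
A=(\omega+\gamma\pi)(\varphi_x),\qquad B=(\omega+\gamma^{-1}\pi)(\varphi_y),\qquad
\gamma=\sqrt{\frac{w+y}{w-x}},
\end{equation}
is a ZCR. It is non-solvable if $\g\neq0$ is semisimple and is generated by the values of $\pi$ at
each point.
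\end{prop}

\begin{proof}
Equation \eqref{eq:zcr} follows from \eqref{eq:sym} and
$\partial_y\gamma=-\partial_x\gamma^{-1}=(\gamma-\gamma^{-1})/2r$. Suppose the ZCR is solvable.
Then there is a bundle of Borel subalgebras invariant under $\hat D_x$ and $\hat D_y$. Regard it as
a map into a Grassmannian. Inspection of the highest derivatives shows that this map is independent
of all $p_k,q_k$. The terms quadratic in $\varphi_y$ show that it is independent of $\lambda$. The
bundle is therefore invariant under both $D^{\omega+\gamma\pi}$ and $D^{\omega+\pi/\gamma}$, hence
under $\ad\pi$. Its fibres are then nonzero solvable ideals, which is impossible.
\end{proof}

\section{Covariant constants along the characteristics}\label{sec:char}

Let $W$ be a vector bundle with a connection on $N$. On $W$-valued functions on $\E$ we have the
covariant total derivatives $\nabla_x,\nabla_y$. Their commutator is $R^W(\varphi_x,\varphi_y)$,
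where $R^W$ is the curvature of $W$.

\begin{lem}\label{lem:int}
Let $\beta$ be a $W$-valued $2$-form on $N$, possibly depending on $x$. Let $S$ be a $W$-valued
function on $\E$ with $\nabla_yS=\beta(\varphi_x,\varphi_y)$. Then $\beta=0$, and $S$ depends only on
$x,\varphi$ and is parallel along $N$.
\end{lem}

\begin{proof}
The function $S$ depends on no $q_k$: if $k$ were the highest index, $\nabla_yS$ would
contain~$q_{k+1}$.

Let $V\equiv0$. The terms quadratic in $\varphi_y$ give $\partial_\lambda S=0$. Replace the
coordinates $p_k$ by the vectors $P_k\in T_\varphi N$ defined by
\[
P_1=-2r^{1/2}\varphi_x,\qquad P_{k+1}=\frac{4k\nabla_xP_k+r^{-k}P_1}{1-4k^2}.
\]
From $\nabla_x\varphi_y=\nabla_y\varphi_x=-(\varphi_x+\varphi_y)/2r$ we obtain by induction
\[
\nabla_yP_k=r^{1/2-k}\varphi_y+E_k .
\]
Here $E_1=0$, and $E_k$ collects the curvature terms. It is a polynomial in
$P_1,\dots,P_{k-1},\varphi_y$, at most linear in $\varphi_y$, with no monomial of degree less than
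three. Let $S$ depend on $P_1,\dots,P_n$. On such functions $\nabla_y=L_0+\varphi^i_yL_i$, where
\[
L_0=\partial_y+O_3,\qquad
L_i=\nabla_i+\sum_{k=1}^nr^{1/2-k}\frac{\partial}{\partial P_k^i}+O_2 .
\]
In these formulas $\nabla_i$ is the covariant derivative along $N$ with the $P_k$ transported in
parallel. The symbol $O_j$ stands for a combination of the $\partial/\partial P_k^l$, $k\ge2$, whose
coefficients are polynomials in $P$ vanishing to order $j$ at $P=0$.

We have $L_0S=0$ and $L_iS=r^{-1/2}\beta_i$, where $\beta_i=-\half\beta(P_1,\partial_i)$ and
$L_0\beta_i=0$. Applying $(\ad L_0)^mL_i$ to $S$ gives
\[
\Bigl(\sum_{k=1}^n\partial_y^m(r^{1/2-k})\frac{\partial}{\partial P_k^i}+O_2\Bigr)S
=\partial_y^m(r^{-1/2})\,\beta_i,\qquad m=1,\dots,n .
\]
This is a square linear system for the $\partial S/\partial P_k^i$. Its determinant is a polynomial
in $P$. At $P=0$ it is a power of the Wronskian of the independent functions
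$\partial_yr^{1/2-k}$, so it does not vanish identically. Hence the solution is unique, and it is
$\partial S/\partial P_1^i=\beta_i$, $\partial S/\partial P_k^i=0$ for $k\ge2$. Second derivatives
are symmetric and $\beta$ is skew, so $\beta=0$. Thus $S$ is independent of $P$, and $L_0S=L_iS=0$
gives the assertion.

Let $V\not\equiv0$. The $y$-derivatives of $r_x$ and of all $p_k$ are linear combinations of
$r_y,\varphi_y^i,e^\lambda$, with coefficients depending only on $r,\varphi,r_x,p_1,p_2,\dots$.
Therefore
\[
\nabla_yS=\Bigl(\partial_y+r_yL_0+\varphi_y^iL_i+e^\lambda L_*+\lambda_y\partial_\lambda
+(\lambda_yr_y-r|\varphi_y|^2)\frac{\partial}{\partial r_y}\Bigr)S,
\]
where only $L_*$ involves $V$. We find successively that $S$ is independent of $r_y$, $\lambda$ and
$y$, and that $L_0S=0$, $L_iS=\beta(\varphi_x,\partial_i)$.

The operators $L_0,L_i$ are those of the system with zero potential in arbitrary null coordinates.
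They annihilate the functions $r^{(k)}=D_x^kr$, $k\ge1$, which by \eqref{eq:constr} can replace
$r_x,\lambda_x,\lambda_{xx},\dots$ as coordinates. Define $P_k$ as before, with $r_x^{-1}D_x$ in
place of $D_x$. Then $L_0,L_i$ have the form found above, with $\partial_r$ in place of
$\partial_y$, and the $r^{(k)}$ are parameters. Hence $\beta=0$, and $S$ depends only on
$x,\varphi,r^{(k)}$ and is parallel along $N$. What remains of the equation is
\[
\sum_{k\ge1}\frac{\partial S}{\partial r^{(k)}}\,D_x^{k-1}(e^\lambda V)=0 .
\]
Since $\lambda_x=(r_{xx}+r|\varphi_x|^2)/r_x$, the factor $D_x^{k-1}(e^\lambda V)$ is a polynomial in
$P$ of degree exactly $2k-2$. Therefore all $\partial S/\partial r^{(k)}$ vanish.
\end{proof}

In particular, a scalar function annihilated by $D_y$ depends only on $x$.

\begin{lem}\label{lem:irr}
For a Lax pair, the trivial bundle with fibre $\g$ has no proper nonzero subbundle invariant under
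$\hat D_x$ and $\hat D_y$.
\end{lem}

\begin{proof}
Such a subbundle is a map $\mathfrak m$ into a Grassmannian of $\g$, and its total derivatives are
tangent to the orbits of the adjoint group. Consider the Zariski closure of the union of the orbits
met by $\mathfrak m$. It is irreducible, and by Rosenlicht's theorem~\cite{Ro} its generic orbits are
separated by rational invariants. Composed with $\mathfrak m$, these invariants are annihilated by
$D_x$ and $D_y$, hence constant. Thus on an open set $\mathfrak m$ takes values in one orbit, and a
gauge transformation makes it constant. Now $A,B$ lie in the normaliser of $\mathfrak m$, which is a
proper subalgebra because $\g$ is simple.
\end{proof}

Consider vector bundles over $\E$ equipped with a covariant derivative $\nabla_y$ along $D_y$. We call
such a bundle \emph{admissible} if it has a $\nabla_y$-invariant filtration whose quotients are
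isomorphic to pull-backs of bundles with connection on $N$. Duals and tensor products of admissible
bundles are admissible.

\begin{prop}\label{prop:key}
Let $(A,B)$ be a Lax pair and let $W$ be admissible. Then every bundle map $S\colon W\to\g$ with
$\hat D_y\circ S=S\circ\nabla_y$ is zero.
\end{prop}

\begin{proof}
Suppose $S\ne0$. Refine the filtration as far as possible, and restrict $S$ to the first term on
which it is nonzero. In this way we may assume that $W$ is pulled back from $N$ and has no proper
nonzero parallel subbundle over any open subset of $N$.

Let $S^*\colon\g\to W^*$ be the adjoint of $S$ with respect to the Killing form. The differential
operators $\Delta_j=S^*\circ\hat D_x^j\circ S$ commute with $\nabla_y$. The functions
$\hat D_x^j(Sv)$, where $j\ge0$ and $v$ is a section of $W$, span an invariant subbundle. By
Lemma~\ref{lem:irr} they span $\g$, so some $\Delta_j$ is nonzero. Take the least such $j$. By the
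Leibniz rule,
\[
\Delta_j=\Sigma,\qquad \Delta_{j+1}=(j+1)\,\Sigma\circ\nabla_x+\Sigma',
\]
where $\Sigma\ne0$ and $\Sigma'$ are bundle maps $W\to W^*$. Commutation with $\nabla_y$ means that
\[
\nabla_y\Sigma=0,\qquad \nabla_y\Sigma'=(j+1)\,\Sigma\circ R^W(\varphi_x,\varphi_y).
\]
By Lemma~\ref{lem:int}, $\Sigma$ depends only on $x,\varphi$ and is parallel along $N$. Hence it is
injective. The same lemma applied to $\Sigma'$ gives $R^W=0$.

We may therefore take the sections $v$ parallel, and obtain a frame of $\g$ annihilated by
$\hat D_y$. The matrix of $\hat D_x$ in this frame is annihilated by $D_y$, so it depends only on
$x$. Solving a linear ordinary differential equation, we find a nonzero section annihilated by both
$\hat D_x$ and $\hat D_y$. This contradicts Lemma~\ref{lem:irr}.
\end{proof}

We call a map $S$ as in Proposition~\ref{prop:key} \emph{$y$-parallel}.

\section{Reduction to the first order}\label{sec:order}

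If $V\equiv0$, put $u=\varphi$ and $\tilde N=N$. If $V\not\equiv0$, put $u=(r,\lambda,\varphi)$ and
let $\tilde N$ be the manifold with these coordinates. In the latter case \eqref{eq:field} reads
$\nabla_yu_x=f$, where
\begin{equation}\label{eq:f}
f=e^\lambda\Bigl(V\partial_r+V_r\partial_\lambda-\frac1{2r}\grad V\Bigr).
\end{equation}
Here the torsion-free connection on $\tilde N$ has the Christoffel symbols $\Gamma^k_{ij}$ of $G$,
and its only other nonzero symbols are
\begin{equation}\label{eq:Gamma}
\Gamma^\lambda_{ij}=G_{ij},\qquad \Gamma^i_{rj}=\Gamma^i_{jr}=\frac{\delta^i_j}{2r}.
\end{equation}
The bundle $T\tilde N$ is admissible. Indeed, the filtration
$\langle\partial_\lambda\rangle\subset\langle\partial_\lambda,\partial_i\rangle\subset T\tilde N$ has
trivial outer quotients, and multiplication by $r^{1/2}$ identifies the middle quotient with $TN$.
The operator $D_y-M$ defined by \eqref{eq:M} is the covariant derivative on $TN$ if $V\equiv0$, and
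on $\langle\partial_\lambda,\partial_i\rangle$ otherwise. We denote this admissible bundle by $W_0$.

\begin{prop}\label{prop:linear}
Every Lax pair is gauge equivalent to one of the form
\begin{equation}\label{eq:linear}
A=A_0+\A(u_x),\qquad B=B_0+\B(u_y),
\end{equation}
where $A_0,B_0$ are $\g$-valued functions and $\A,\B$ are $\g$-valued $1$-forms on $\tilde N$, all
depending on the parameters $x,y$.
\end{prop}

\begin{proof}
Choose $n,m\ge1$ so that $A$ is independent of $p_k$ for $k>n$, and $B$ is independent of $q_k$ for
$k>m$. The highest derivatives in \eqref{eq:zcr} show that $B$ is independent of $p_k$ for $k\ge n$,
and that $A$ is independent of $q_k$ for $k\ge m$. Write \eqref{eq:zcr} as $\hat D_yA=D_xB$.

\emph{Step 1: lowering the order.} Let $n\ge2$. Put $A_a=\partial A/\partial p_n^a$ and
$\partial_a=\partial/\partial p_{n-1}^a$. By \eqref{eq:M},
\begin{equation}\label{eq:Aa}
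\hat D_yA_a+M_a^bA_b=\partial_aB .
\end{equation}
Differentiating again, we see that the Hessian of $A$ in $p_n$ is a $y$-parallel map
$S^2W_0\to\g$. It vanishes by Proposition~\ref{prop:key}, so $A_a$ is independent of $p_n$. Put
$\hat\partial_a=\partial_a+\ad A_a$. On functions independent of $p_n,p_{n+1},\dots$, equation
\eqref{eq:Aa} says that $[\hat\partial_a,\hat D_y]=M_a^b\hat\partial_b$. By the Jacobi identity, the
curvature $[\hat\partial_a,\hat\partial_b]$ is a $y$-parallel map $\Lambda^2W_0\to\g$. So it vanishes
too. Hence there is a solution $g$ of $\partial_ag=-A_ag$ depending only on $z$, $p_1,\dots,p_{n-1}$
and $q_1,\dots,q_{m-1}$. This gauge transformation lowers $n$ and does not raise $m$. Repeating the
argument and its mirror image, we reach $A=A(z,p_1)$ and $B=B(z,q_1)$.

\emph{Step 2: the dependence on $p_1,q_1$.} Now $D_xB$ is an affine function of $p_1$ plus a
multiple of $|\varphi_x|^2$. So the third derivative of $A$ in $p_1$ is $y$-parallel. So is the
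restriction of its Hessian to the kernel of $G\colon S^2W_0\to\mathbb C$, which is an admissible
bundle. Both vanish, and therefore
\[
A=(\text{affine in }p_1)+A_*(z)|\varphi_x|^2,\qquad
B=(\text{affine in }q_1)+B_*(z)|\varphi_y|^2 .
\]

\emph{Step 3: the case $V\equiv0$.} Since $D_x\lambda=r|\varphi_x|^2$, we can remove $A_*$ by a gauge
transformation $g(z)$, solving an ordinary differential equation in $\lambda$. The terms of
\eqref{eq:zcr} quadratic in $\varphi_x$ then give $\partial_\lambda B=0$. Hence
$\hat D_y(\partial_\lambda A)=0$, and so $\partial_\lambda A=0$. Now $D_yA$ is affine in $q_1$. The
Hessian of $B$ in $q_1$ is therefore $x$-parallel, and $B_*=0$.

\emph{Step 4: the case $V\not\equiv0$.} By \eqref{eq:constr} we can remove $A_*$ by solving an
ordinary differential equation in $r_x$. The terms quadratic in $\varphi_x$ then give
$\partial B/\partial r_x=0$. Next we remove $B_*$ by a gauge transformation independent of $r_x$,
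which keeps $A_*=0$. This gives $\partial A/\partial r_y=0$. Thus $A=A(x,y,u,u_x)$ and
$B=B(x,y,u,u_y)$, and $D_xB$ is affine in $u_x$. The Hessian of $A$ in $u_x$ is a $y$-parallel map
$S^2T\tilde N\to\g$, so it vanishes. The same holds for $B$.
\end{proof}

\section{The structure equations}\label{sec:struct}

Consider a ZCR of the form \eqref{eq:linear}, and put $\Theta=\A-\B$. This form is the
characteristic element of the ZCR in the sense of~\cite{Mar}. The terms of \eqref{eq:zcr} bilinear in
$u_x,u_y$ give
\begin{equation}\label{eq:master}
(\nabla_Y\A)(X)-(\nabla_X\B)(Y)+[\B Y,\A X]=0
\end{equation}
for all vectors $X,Y$ tangent to $\tilde N$. For fixed $x,y$, this is the equation considered
in~\cite{Mo}.

\begin{lem}\label{lem:struct}
Equation \eqref{eq:master} implies
\begin{gather}
(D^\A_X\Theta)(Y)=F^\A(X,Y),\qquad (D^\B_X\Theta)(Y)=-F^\B(X,Y),\label{eq:s1}\\
F^\A(X,Y)+F^\B(X,Y)=[\Theta X,\Theta Y],\label{eq:s2}\\
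\textstyle\sum_{\rm cyc}[\Theta X,F^\A(Y,Z)]=\sum_{\rm cyc}[\Theta X,F^\B(Y,Z)]=0,\label{eq:s3}\\
(D^\B_ZF^\A)(X,Y)=\Theta(R(X,Y)Z)=-(D^\A_ZF^\B)(X,Y).\label{eq:s4}
\end{gather}
\end{lem}

\begin{proof}
Each of the equations \eqref{eq:s1} is a rewriting of \eqref{eq:master}, and their difference is
\eqref{eq:s2}. Denote the two sums in \eqref{eq:s3} by $\sigma_\A,\sigma_\B$. The Jacobi identity and
\eqref{eq:s2} give $\sigma_\A+\sigma_\B=0$. Apply $D^\B$ to \eqref{eq:s2} and take the cyclic sum.
By the Bianchi identities and \eqref{eq:s1}, we get $-\sigma_\A=2\sigma_\B$. This proves
\eqref{eq:s3}.

By \eqref{eq:master}, the commutator of $D^\B$ and $D^\A$ involves only the Riemann tensor. Applied
to $\Theta$, it gives
\[
(D^\B_YF^\A)(X,Z)+(D^\A_XF^\B)(Y,Z)=\Theta(R(X,Y)Z).
\]
By the first Bianchi identity this is equivalent to
\[
(D^\A_XF^\B)(Y,Z)+\Theta(R(Y,Z)X)=-(D^\B_YF^\A)(X,Z)+\Theta(R(X,Z)Y).
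\]
The left side is skew in $Y,Z$ and the right side is skew in $X,Z$, so both are totally skew. Their
cyclic sums vanish by \eqref{eq:s3} and the Bianchi identities. Hence both sides are zero.
\end{proof}

\section{The case when the potential vanishes}\label{sec:V0}

In this section $V\equiv0$. We consider a ZCR of the form \eqref{eq:linear} with the following
property.
\begin{itemize}
\item[(H)] The algebra $\g$ is simple. At a generic point it is spanned by the components of
$\Theta$ and their iterated derivatives under $\partial_x+\ad A_0$, $\partial_y+\ad B_0$, $D^\A$ and
$D^\B$.
\end{itemize}
The terms of \eqref{eq:zcr} free of derivatives say that $A_0\,dx+B_0\,dy$ is flat for fixed
$\varphi$. After a gauge transformation $g(x,y,\varphi)$ we have $A_0=B_0=0$. The terms linear in the
derivatives then give
\begin{equation}\label{eq:lin}
\partial_y\A=\psi_0=-\partial_x\B,\qquad\text{where }\psi_0=\Theta/2r .
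\end{equation}
If $\Theta=0$, then $\A=\B$ is flat and independent of $x,y$, and the ZCR is trivial. By
Lemma~\ref{lem:irr}, every Lax pair of the form \eqref{eq:linear} therefore satisfies (H).

\subsection{The sequence $\psi_n$}

By \eqref{eq:lin}, the form $\psi_0$ satisfies the Euler--Poisson--Darboux equation
\begin{equation}\label{eq:EPD}
2r\,\partial_x\partial_y\psi_0+\partial_x\psi_0+\partial_y\psi_0=0 .
\end{equation}
There are unique $\g$-valued $1$-forms $\psi_n$, $n\in\mathbb Z$, such that
\begin{equation}\label{eq:rec}
r\,\partial_x\psi_n=r\,\partial_y\psi_{n+1}=(n+\half)(\psi_{n+1}-\psi_n).
\end{equation}
Indeed, the $x$-equations define $\psi_1,\psi_2,\dots$ and the $y$-equations define
$\psi_{-1},\psi_{-2},\dots$. The remaining equations follow from \eqref{eq:EPD} by
cross-differentiation and induction. We have $\psi_1=\partial_x\A$ and $\psi_{-1}=-\partial_y\B$. The
mirror symmetry interchanges $\A$ and $\B$ and sends $\psi_n$ to $-\psi_{-n}$. For the pair
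\eqref{eq:BZM} one has $\psi_n=\gamma^{2n}\psi_0$, and we shall prove this in general.

Fix a generic point of $N$. Let $\p\subset\g$ be the span of all values of all $\psi_n$ at this point.
By \eqref{eq:rec}, $\p$ is independent of $x,y$. Let $\mathcal P$ be the space of finite sums of
functions
\[
c(x)\,r^{k+1/2}(\ln r)^j,\qquad k\in\mathbb Z,\quad j\in\mathbb Z_{\ge0}.
\]

\begin{lem}\label{lem:half}
Let $\zeta(x)$ be a linear form on $\g$ depending on $x$. If for some $n$ all components of
$\zeta\psi_n$ belong to $\mathcal P$, then $\zeta(x)$ vanishes on $\p$.
\end{lem}

\begin{proof}
The $y$-equations \eqref{eq:rec} express $\zeta\psi_{n-1}$ through $\zeta\psi_n$. They also give an
Euler equation in $r$ for $\zeta\psi_{n+1}$, all of whose solutions lie in $\mathcal P$. So the
hypothesis holds for every $n$. The space $\mathcal P$ is closed under $\partial_x$ and under
division by $r$. Hence the hypothesis also holds for all derivatives $\zeta^{(k)}(x)$. These span a
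space independent of $x$, so it holds for each constant form $\zeta(x_0)$.

Thus every component of $\zeta(x_0)\psi_0$ is a solution of \eqref{eq:EPD} in $\mathcal P$. Suppose
it is nonzero, and take its term $c(x)r^s(\ln r)^j$ with $s$ least and then $j$ greatest. The
coefficient of $r^{s-1}(\ln r)^j$ in \eqref{eq:EPD} is $2s^2c(x)$. It is nonzero since $s$ is a
half-integer, a contradiction. Hence $\zeta(x_0)\psi_0=0$, and $\zeta(x_0)$ vanishes on $\p$.
\end{proof}

From \eqref{eq:lin} and \eqref{eq:s1} we obtain
\begin{equation}\label{eq:F}
r\,\partial_yF^\A=F^\A,\qquad r\,\partial_xF^\B=F^\B,\qquad D^\B\psi_0=-F^\B/2r .
\end{equation}
Differentiate the last equation in $x$ and use \eqref{eq:s2}, and then differentiate the result in
$y$. This gives
\begin{equation}\label{eq:psi1}
D^\B\psi_1=F^\A/2r,\qquad [\psi_{-1}X,\psi_1Y]=[\psi_0X,\psi_0Y].
\end{equation}
Introduce the tensors
\begin{align*}
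\varepsilon^\A_n(X,Y,Z)&=[F^\A(X,Y),\psi_nZ]-(\psi_n-\psi_{n+1})(R(X,Y)Z),\\
\varepsilon^\B_n(X,Y,Z)&=[F^\B(X,Y),\psi_nZ]-(\psi_n-\psi_{n-1})(R(X,Y)Z).
\end{align*}
By \eqref{eq:rec} and \eqref{eq:F},
\begin{equation}\label{eq:eps}
r\,\partial_y\varepsilon^\A_n=(n+\half)\varepsilon^\A_n-(n-\half)\varepsilon^\A_{n-1},\qquad
r\,\partial_x\varepsilon^\B_n=(n+\half)\varepsilon^\B_{n+1}-(n-\half)\varepsilon^\B_n .
\end{equation}
Dividing the first equation \eqref{eq:s4} by $r$ and differentiating in $y$, we get
$\varepsilon^\A_{-1}=0$. Hence, by \eqref{eq:eps} and the mirror symmetry,
\begin{equation}\label{eq:eps0}
\varepsilon^\A_{-n}=\varepsilon^\B_n=0\qquad(n\ge1).
\end{equation}

\begin{lem}\label{lem:gen}
The subspace $\p$ generates $\g$. Moreover, if $\xi(x)\in\g$ and all components of
$[\xi(x),\psi_n]$ belong to $\mathcal P$ for some $n$, then $\xi=0$.
\end{lem}

\begin{proof}
The span of the values of $\psi_n$, $n\le-1$, is independent of $y$. By Lemma~\ref{lem:half},
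applied to its annihilator, it equals $\p$ for generic $x$. So \eqref{eq:eps0} gives
$[F^\A(X,Y),\p]\subset\p$. By Lemma~\ref{lem:struct} and \eqref{eq:rec}--\eqref{eq:F}, all iterated
derivatives of $\Theta$ take values in the algebra generated by $\p$ and the values of $F^\A$. By
(H), this algebra is $\g$. Hence the algebra generated by $\p$ is a nonzero ideal, and equals $\g$.
For the second assertion, $\xi(x)$ commutes with $\p$ by Lemma~\ref{lem:half}, so it is central.
\end{proof}

\subsection{Commutation relations}

Put
\begin{align*}
\delta_{a,b}(X,Y)&=[\psi_aX,\psi_{b+1}Y]-[\psi_{a+1}X,\psi_bY],\\
T_{a,b,c}(X,Y,Z)&=4r^2[[\psi_aX,\psi_bY],\psi_cZ]+(\psi_{s+1}-2\psi_s+\psi_{s-1})(R(X,Y)Z),
\end{align*}
where $s=a+b+c$. Note that $\delta_{a,b}(X,Y)=\delta_{b,a}(Y,X)$. We call $a+b+1$ the \emph{degree}
of $\delta_{a,b}$. Formula \eqref{eq:rec} gives
\begin{align}
r\,\partial_x\delta_{a,b}&=(a+\tfrac32)\delta_{a+1,b}+(b+\tfrac32)\delta_{a,b+1}-(a+b+2)\delta_{a,b},
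\label{eq:dx}\\
r\,\partial_y\delta_{a,b}&=(a+b)\delta_{a,b}-(a-\half)\delta_{a-1,b}-(b-\half)\delta_{a,b-1},
\label{eq:dy}\\
r\,\partial_xT_{a,b,c}&=(a+\half)T_{a+1,b,c}+(b+\half)T_{a,b+1,c}+(c+\half)T_{a,b,c+1}
-(s-\half)T_{a,b,c}.\label{eq:Tx}
\end{align}

\begin{prop}\label{prop:comm}
All $\delta_{a,b}$ vanish. Moreover, $T_{a,b,c}=0$ whenever $a+b\ge1$ and $a+b+c\le0$.
\end{prop}

\begin{proof}
The tensors $\delta$ of two adjacent degrees form a chain
\[
\dots,\ \delta_{a-1,b},\ \delta_{a,b},\ \delta_{a,b-1},\ \delta_{a+1,b-1},\ \dots
\]
By \eqref{eq:dx} and \eqref{eq:dy}, if two consecutive members vanish identically, then so does the
whole chain. When all $\delta$ of degree $n$ vanish, the tensors $T_{a,b,c}$ with $a+b=n$ coincide,
and we denote them by $T^n_c$. We prove the following statement by induction on $n\ge1$:
\begin{itemize}
\item[$(*_n)$] all $\delta$ of degrees $-n,\dots,n$ vanish, and $T^k_{-c}=T^{-k}_c=0$ for
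$1\le k\le n$ and $c\ge k$.
\end{itemize}

\emph{The case $n=1$.} By \eqref{eq:psi1}, $\delta_{-1,0}=\delta_{0,-1}=0$. By \eqref{eq:dy}, the
symmetric tensor $\delta_{0,0}$ is therefore independent of $y$. Since
$\delta_{0,0}(X,X)=2[\psi_0X,\psi_1X]$, equations \eqref{eq:F}, \eqref{eq:psi1} and
$\varepsilon^\B_1=0$ give
\begin{equation}\label{eq:Ddelta}
r\,(D^\B_Z\delta_{0,0})(X,X)=-[F^\B(Z,X),\psi_1X]-[F^\A(Z,X),\psi_0X]=-\varepsilon^\A_0(Z,X,X).
\end{equation}
By \eqref{eq:eps} and \eqref{eq:eps0}, $r^{-1/2}\varepsilon^\A_0$ is independent of $y$. Divide
\eqref{eq:Ddelta} by $r$ and differentiate in $y$. Since $\partial_y\B=-\psi_{-1}$, the components of
$[\psi_{-1}Z,\delta_{0,0}(X,X)]$ belong to $\mathcal P$. So $\delta_{0,0}=0$ by Lemma~\ref{lem:gen}.

Now \eqref{eq:Ddelta} shows that $\varepsilon^\A_0$ is totally skew. Its cyclic sum is zero by
\eqref{eq:s3}, so $\varepsilon^\A_0=0$. By the mirror argument, $\delta_{-1,-1}=0$ and
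$\varepsilon^\B_0=0$. The chains show that all $\delta$ of degrees $0,\pm1$ vanish.

By \eqref{eq:s2}, $T^0_c=\varepsilon^\A_c+\varepsilon^\B_c$, which equals $\varepsilon^\B_c$ for
$c\le0$. Comparing \eqref{eq:Tx} for $a=b=0$ with the second equation \eqref{eq:eps}, we get
$T^1_c=0$ for $c\le-1$. Together with the mirror image, this proves $(*_1)$.

\emph{The inductive step.} Let $n\ge2$ and assume $(*_{n-1})$. Formula \eqref{eq:Tx} for
$T_{0,n-1,c}$ gives
\begin{equation}\label{eq:step}
\half\,T_{1,n-1,c}+(n-\half)\,T_{0,n,c}=0\qquad(c\le-n).
\end{equation}
By the Jacobi identity and the first Bianchi identity,
\[
T_{1,n-1,-n}(X,Y,Z)=-T^{-1}_1(Y,Z,X)-T^{1-n}_{n-1}(Z,X,Y)=0 .
\]
So $T_{0,n,-n}=0$ as well. Taking the difference, we obtain $[\delta_{0,n-1}(X,Y),\psi_{-n}Z]=0$.
By \eqref{eq:dy}, $r^{1-n}\delta_{0,n-1}$ is independent of $y$. Hence $\delta_{0,n-1}=0$ by
Lemma~\ref{lem:gen}. The chain of degrees $n-1$ and $n$ shows that all $\delta$ of degree $n$ vanish.
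Then \eqref{eq:step} gives $T^n_c=0$ for $c\le-n$. The mirror argument completes the proof of
$(*_n)$.
\end{proof}

\subsection{The spectral parameter}

\begin{prop}\label{prop:V0}
Let a ZCR \eqref{eq:linear} of the system \eqref{eq:ernst} satisfy {\rm(H)}. Then a gauge
transformation $g(x,y,\varphi)$ brings it to the form \eqref{eq:BZM}, where $w$ is a constant,
$\omega$ and $\pi$ satisfy \eqref{eq:sym}, and the values of $\pi$ generate $\g$.
\end{prop}

\begin{proof}
At a generic point $(x,y,\varphi)$, define $\tau\colon\p\to\p$ by $\tau(\psi_nX)=\psi_{n+1}X$. This
map is well defined. Indeed, if $\sum\psi_aX_a=0$, then Proposition~\ref{prop:comm} gives
\[
\Bigl[\sum\psi_{a+1}X_a,\psi_bY\Bigr]=\Bigl[\sum\psi_aX_a,\psi_{b+1}Y\Bigr]=0,
\]
and the centraliser of $\p$ is zero. The map $\tau$ is onto, hence invertible.

As a sequence in each of its indices, $T_{a,b,c}$ satisfies the linear recurrence given by the
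characteristic polynomial of $\tau$. A solution of this recurrence which vanishes on a half-line is
zero. By Proposition~\ref{prop:comm}, all $T_{a,b,c}$ therefore vanish, that is,
\begin{equation}\label{eq:triple}
4r^2[[\psi_aX,\psi_bY],\psi_cZ]=-\tau^{a+b+c-1}(\tau-1)^2\,\psi_0(R(X,Y)Z).
\end{equation}
Thus $[[\p,\p],\p]\subset\p$, and $\tau$ can be taken out of each argument of the triple bracket.

Let $t$ be an eigenvalue of $\tau$, and put $\p'=(\tau-t)\p$. The subspace $\p'+[\p',\p]$ is
invariant under $\ad\p$, so it is an ideal. It commutes with every eigenvector belonging to $t$,
because $\tau-t$ can be moved onto the eigenvector in both double and triple brackets. Hence this
ideal is not $\g$, and so it is zero. We conclude that $\psi_n=t^n\psi_0$ for a function
$t(x,y,\varphi)$. Moreover $t\ne1$, since otherwise $\g$ would be nilpotent by \eqref{eq:triple}.

The tensors $D^\B\psi_0$ and $D^\B\psi_1$ are skew by \eqref{eq:F} and \eqref{eq:psi1}. Hence
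$X(t)\,\psi_0X=0$ for all $X$, and $t$ is independent of $\varphi$. Equations \eqref{eq:rec} become
\[
r\,t_x=t(t-1),\qquad r\,t_y=t-1 .
\]
They say that $w=x+r/(t-1)$ is constant. Thus $t=\gamma^2$, with $\gamma$ as in \eqref{eq:BZM}.

Define $\pi=\Theta/(\gamma-\gamma^{-1})$ and $\omega=\A-\gamma\pi=\B-\gamma^{-1}\pi$. By
\eqref{eq:rec}, $\pi$ is independent of $x,y$. By \eqref{eq:lin}, so is $\omega$. Equation
\eqref{eq:master} now reads
\[
F^\omega(Y,X)+[\pi Y,\pi X]+\gamma\,(D^\omega_Y\pi)(X)-\gamma^{-1}(D^\omega_X\pi)(Y)=0 .
\]
Since $\gamma$ is not constant, \eqref{eq:sym} follows. Finally, $\p$ is the image of $\pi$.
\end{proof}

\section{The case when the potential does not vanish}\label{sec:V}

\begin{prop}\label{prop:V}
If $V\not\equiv0$, then $\E$ has no Lax pair.
\end{prop}

\begin{proof}
Suppose there is one, and bring it to the form \eqref{eq:linear}. Put
$\mathcal D_x=\partial_x+\ad A_0$, $\mathcal D_y=\partial_y+\ad B_0$ and
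\[
\mu=\Theta(\partial_\lambda),\qquad \nu=\Theta(f).
\]
Besides \eqref{eq:master}, equation \eqref{eq:zcr} gives
\begin{equation}\label{eq:low}
[\mathcal D_y,D^\A]=0,\qquad[\mathcal D_x,D^\B]=0,\qquad[\mathcal D_x,\mathcal D_y]=\ad\nu .
\end{equation}
By Proposition~\ref{prop:key}, a $\g$-valued tensor field on $\tilde N$, depending on $x,y$, vanishes
if it is annihilated by $\mathcal D_y$ and $D^\B$, or by $\mathcal D_x$ and $D^\A$.

\emph{Step 1: $\ad\mu$ is nilpotent.} By \eqref{eq:Gamma}, the field $\partial_\lambda$ is parallel
and $R(\partial_\lambda,\cdot)=0$ on $\tilde N$. By \eqref{eq:low} and \eqref{eq:s4}, the form
$F^\A(\partial_\lambda,\cdot)$ is annihilated by $\mathcal D_y$ and $D^\B$. So it vanishes, and
likewise $F^\B(\partial_\lambda,\cdot)=0$. Then \eqref{eq:s1} and \eqref{eq:f} give
\begin{equation}\label{eq:mu}
D^\A\mu=D^\B\mu=0,\qquad D^\A_\lambda\Theta=D^\B_\lambda\Theta=0,\qquad D^\A_\lambda\nu=\nu .
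\end{equation}
For $k\ge1$, consider the scalar $1$-form $K=\tr\bigl((\ad\mu)^{k-1}\ad\Theta\bigr)$. Its covariant
derivative is skew by \eqref{eq:s1}. Its component $K_\lambda=\tr(\ad\mu)^k$ is constant on
$\tilde N$. By \eqref{eq:Gamma}, the skewness implies
\[
\partial_rK_r=0,\qquad \partial_rK_i+\partial_iK_r=K_i/r,\qquad
\nabla_iK_j+\nabla_jK_i=2K_\lambda G_{ij},
\]
where $\nabla$ now refers to $N$. The first two equations give
$K_i=r\,k_i(\varphi)-r\ln r\;\partial_iK_r$. The functions $1$, $r$, $r\ln r$ are linearly
independent, so the third gives $K_\lambda=0$. Since $k$ is arbitrary, $\ad\mu$ is nilpotent.

\emph{Step 2: $\mathcal D_x\Theta$, $\mathcal D_y\Theta$, $\mu$ and $\nu$ vanish.} Put
$\xi=\mathcal D_x\Theta$, so that $\ad\xi=[\mathcal D_x,D^\A]$. By \eqref{eq:s1}, \eqref{eq:low} and
the Jacobi identity,
\[
D^\B\xi=-\mathcal D_xF^\B=0,\qquad \mathcal D_y\xi=D^\A\nu .
\]
Consider the form $[\mu,\xi]-\xi=D^\A_\lambda\xi-\xi$. It is annihilated by $D^\B$. Since
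$F^\A(\partial_\lambda,\cdot)=0$, its $\mathcal D_y$-derivative is $D^\A(D^\A_\lambda\nu-\nu)=0$.
Hence $[\mu,\xi]=\xi$, and $\xi=0$ by Step~1. It follows that $D^\A\nu=0$, so $\nu=0$ by
\eqref{eq:mu}. Also $\mathcal D_x\mu=0$ and $D^\A\mu=0$, so $\mu=0$. The mirror argument gives
$\mathcal D_y\Theta=0$.

\emph{Step 3: passage to zero potential.} The components $\Theta_i$ along $N$ do not all vanish.
Otherwise $\nu=0$ and $V\not\equiv0$ would give $\Theta=0$, and the ZCR would be trivial by
\eqref{eq:master} and \eqref{eq:low}. The operators $\mathcal D_x$, $\mathcal D_y$ and
$D^\A_\lambda=D^\B_\lambda$ annihilate the $\Theta_i$ and commute with $D^\A$ and $D^\B$. By
Lemma~\ref{lem:irr}, $\g$ is therefore spanned by the $\Theta_i$ and their iterated derivatives under
$D^\A_r,D^\B_r,D^\A_j,D^\B_j$.

Freeze $x,y,\lambda$ at generic values in $\A$ and $\B$. Introduce new variables $x,y$, put $r=x+y$,
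and set
\[
A'=\A_r+\A_i\varphi^i_x,\qquad B'=\B_r+\B_i\varphi^i_y .
\]
By \eqref{eq:master} and $\mu=0$, this is a ZCR of the system \eqref{eq:ernst}, and we have just
verified (H) for it. Proposition~\ref{prop:V0} yields the gauge-invariant relation
\[
(\partial_x+\ad\A_r)\,\Theta_i=\partial_x\ln(\gamma-\gamma^{-1})\,\Theta_i
=\Bigl(\frac1r+\frac1{2(w-x)}\Bigr)\Theta_i .
\]
But $\Theta_i$ and the left side depend on $x,y$ only through $r$. This is a contradiction.
\end{proof}

In arbitrary null coordinates, the classical linear system contains a variable spectral parameter,
governed by first-order equations whose coefficients involve $r$. For $V\equiv0$ these equations are
integrated by the Weyl coordinates, which we have allowed. The next proposition shows that the same
device gains nothing when $V\not\equiv0$.

\begin{prop}\label{prop:var}
Let $V\not\equiv0$. Let $s_x=\alpha$, $s_y=\beta$ be a system for $s\in\mathbb C^d$ which is
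compatible on $\E$. Assume that $\alpha,\beta$ depend only on $s,x,y,r,\lambda$ and the first
derivatives of $r,\lambda$. Then a change of the variables $s$, depending on $x,y,r,\lambda$, brings
the system to the form $s_x=s_y=0$. Consequently, a ZCR whose coefficients depend on $s$ is a family
of solvable ZCRs with constant parameters.
\end{prop}

\begin{proof}
The compatibility condition is \eqref{eq:zcr} for the vector fields $\alpha,\beta$ on $\mathbb C^d$.
The coefficients of $\lambda_{yy}$ and $|\varphi_y|^2$ show that $\alpha$ is independent of
$\lambda_y,r_y$. Likewise $\beta$ is independent of $\lambda_x,r_x$. The coefficient of
$G(\varphi_x,\varphi_y)$ gives $\partial\alpha/\partial\lambda_x=\partial\beta/\partial\lambda_y$.
The common value $\eta$ is thus independent of the first derivatives. We make it zero by
straightening the vector field $\partial_\lambda+\eta$.

The coefficients of $\lambda_x,\lambda_y$ now show that $\alpha,\beta$ are independent of $\lambda$.
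Since $V\not\equiv0$, the coefficient of $e^\lambda$ gives
$\partial\alpha/\partial r_x=\partial\beta/\partial r_y$. We make this common value zero in the same
way. The coefficients of $r_x,r_y$ then show that $\alpha,\beta$ depend only on $s,x,y$, and the
Frobenius theorem applies. The last assertion follows from Proposition~\ref{prop:V} and
Lemma~\ref{lem:simple}.
\end{proof}

\section{The integrability problem}\label{sec:main}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $(N,G)$ be an analytic pseudo-Riemannian manifold, and let $V(r,\varphi)$ be analytic. Suppose
that $\E$ has an irreducible ZCR, of any order, with values in a simple Lie algebra. Then
$V\equiv0$. On an open set the ZCR is gauge equivalent to the pair \eqref{eq:BZM}, where $w$ is a
constant and $\omega,\pi$ satisfy \eqref{eq:sym}. The distribution $\ker\pi$ is parallel. It contains
all values of $\nabla R$, but not all values of $R$.
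\end{thm}

\begin{proof}
The first two assertions follow from Propositions~\ref{prop:V}, \ref{prop:linear}
and~\ref{prop:V0}. Since $D^\omega\pi=0$, the distribution $\ker\pi$ is parallel. The Ricci identity
gives
\[
\pi(R(X,Y)Z)=-[[\pi X,\pi Y],\pi Z].
\]
The right side is $D^\omega$-parallel, so $\pi\circ\nabla R=0$. It is not identically zero, because
the values of $\pi$ generate a simple algebra.
\end{proof}

\begin{thm}\label{thm:iff}
Let $N$ be a sufficiently small neighbourhood of a point in an analytic Riemannian manifold. Then
$\E$ has a non-solvable ZCR if and only if $V\equiv0$ and the de Rham decomposition of $N$ contains a
non-flat locally symmetric factor.
\end{thm}

\begin{proof}
Suppose $V\equiv0$ and there is such a factor, which we may take irreducible. Its isometry algebra is
semisimple. Pull back the Maurer--Cartan form of the isometry group by a local section, and split it
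as $\omega+\pi$ according to the Cartan decomposition. Then \eqref{eq:sym} holds and the values of
$\pi$ generate the algebra. So Proposition~\ref{prop:BZM} applies.

Conversely, apply Lemma~\ref{lem:simple} and Theorem~\ref{thm:main}. By analyticity, the parallel
distribution $\mathcal K=\ker\pi$ extends to the whole simply connected complexification of $N$, and
it still contains the values of $\nabla R$. It does not contain all values of $R$. Hence there is a
non-flat irreducible factor $N_1$ with $TN_1\not\subset\mathcal K$. At a real point, the real
subspace $TN_1\cap\mathcal K$ is proper and holonomy invariant, so it is zero. The covariant
derivative of the curvature of $N_1$ takes values in this subspace. Therefore $N_1$ is locally
symmetric.
\end{proof}

\begin{rem}
The last argument applies in any signature when the local holonomy is irreducible. In that case a
non-solvable ZCR forces $\nabla R=0$.
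\end{rem}

\subsection{Examples}

\subsubsection{Orthogonally intransitive metrics}

Consider a metric $2q\,dx\,dy+h_{kl}(dz^k+f^k)(dz^l+f^l)$, where $q$, the matrix $H=(h_{kl})$ and the
$1$-forms $f^k$ live on the orbit space. Put $r^2=\det H$. By~\cite[Proposition~7.1]{CM}, with the
sign taken from equation (7.2) there, the $\Lambda$-vacuum equations reduce to
\begin{gather*}
(rH_xH^{-1})_y+(rH_yH^{-1})_x=-2\Lambda qr\,I-\frac qr\,c^\top c\,H^{-1},\\
(\ln q)_x=\bigl(\ln(\ln r)_x\bigr)_x+\frac{\tr(H_xH^{-1}H_xH^{-1})}{4(\ln r)_x},
\end{gather*}
and the mirror image of the second equation. The constant row vector $c$ vanishes exactly when the
metric is orthogonally transitive. Put $H=r\varphi$, with $\det\varphi=1$, and
$e^\lambda=q\,r^{1/2}$. The equations become \eqref{eq:field}--\eqref{eq:constr}, with the hyperbolic
plane as the target and
\[
G=\tfrac14\tr(d\varphi\,\varphi^{-1}d\varphi\,\varphi^{-1}),\qquad
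V=-\Lambda r^{1/2}-\tfrac14\,r^{-5/2}\,c\,\varphi^{-1}c^\top .
\]
The stationary case has the same complexification.

\begin{cor}
These equations have a non-solvable ZCR if and only if $c=0$ and $\Lambda=0$. In particular, the
vacuum equations for orthogonally intransitive metrics have no Lax pair, even with a variable
spectral parameter as in Proposition~\ref{prop:var}.
\end{cor}

\subsubsection{Einstein--Maxwell--dilaton theory}

For the Lagrangian $R-2(\nabla\phi)^2-e^{-2\alpha\phi}F^2$, the stationary axisymmetric field
equations in terms of the Ernst potentials have the form \eqref{eq:ernst}. The target
metric is~\cite[\S3]{Ya}
\[
G=\frac{dh^2+(d\chi+2v_1\,dv_2-2v_2\,dv_1)^2}{4h^2}
+\frac{e^{-2\alpha\phi}dv_1^2+e^{2\alpha\phi}dv_2^2}{h}+d\phi^2,\qquad h>0 .
\]

\begin{cor}
These equations have a non-solvable ZCR if and only if $\alpha^2=0$ or $\alpha^2=3$.
\end{cor}

\begin{proof}
For these two values the target is a non-flat symmetric space~\cite{GGK,Ya}. In general, complete
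$d\phi$ to an orthonormal coframe by
\[
\theta_0=\frac{dh}{2h},\quad \theta_1=\frac{e^{-\alpha\phi}dv_1}{\sqrt h},\quad
\theta_2=\frac{e^{\alpha\phi}dv_2}{\sqrt h},\quad
\theta_3=\frac{d\chi+2v_1\,dv_2-2v_2\,dv_1}{2h},
\]
with dual vectors $e_0,\dots,e_3$. Then $d\theta_{1,2}=-(\theta_0\pm\alpha\,d\phi)\wedge\theta_{1,2}$
and $d\theta_3=-2\theta_0\wedge\theta_3+2\theta_1\wedge\theta_2$. It follows that
\[
\mathrm{Ric}=-6G+2(3-\alpha^2)\,d\phi^2,\qquad \nabla d\phi=\alpha(\theta_2^2-\theta_1^2).
\]
Let $\alpha^2\ne0,3$. Then $\nabla\mathrm{Ric}\ne0$, so $G$ is not locally symmetric. The vector
$\partial_\phi$ belongs to a simple eigenvalue of $\mathrm{Ric}$, so it is tangent to one de Rham
factor. By the formula for $\nabla d\phi$, so are $e_1$ and $e_2$. Then so are
$\nabla_{e_1}e_1=e_0+\alpha\,\partial_\phi$ and $\nabla_{e_1}e_2=-e_3$. Thus $G$ is irreducible, and
Theorem~\ref{thm:iff} applies.
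\end{proof}

\subsubsection{Spherical symmetry}

Consider the Einstein equations with a massless scalar field for the metric
$-r^{-1/2}e^\lambda dx\,dy+r\,d\Omega^2$, where $d\Omega^2$ is the metric of the unit sphere. They
have the form \eqref{eq:field}--\eqref{eq:constr}, with $N=\mathbb R$ and $V=-\half r^{-1/2}$. Hence
they have only solvable ZCRs. The same holds if the scalar field is replaced by a wave map with an
arbitrary target.

\section{Conclusions}

Among the gravity-coupled sigma models \eqref{eq:field}--\eqref{eq:constr}, a Lax pair exists only
through the classical construction. Neither the symmetric space nor the spectral parameter has to be
postulated, since both follow from the zero-curvature condition. As far as Lax pairs are concerned,
this answers in the negative the question of integrability of the orthogonally intransitive vacuum
equations and of Einstein--Maxwell--dilaton theory with a generic coupling.

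The theorems concern finite-dimensional linear systems whose coefficients are local in the fields
$r,\lambda,\varphi$, together with the variable spectral parameters of Proposition~\ref{prop:var}.
They do not cover general nonlinear pseudopotentials or dependence on further nonlocal variables. Nor
do they exclude linearisable subclasses of solutions, such as the Kundu class studied in~\cite{CM}.

\end{document}
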